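\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathbb U}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\La}{\boldsymbol\Lambda}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\renewcommand{\epsilon}{\varepsilon}

\title{Strong laws for local times on self-similar Markov trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bertoin, Riera and Rosales-Ortiz proved that, under a moment condition, the normalized local time measures $L(x,\dd t)$ of a subcritical self-similar Markov tree converge almost surely to the harmonic measure along some sequence of levels. We remove the moment condition, and show that the almost sure convergence holds as $x\to0+$, with no subsequence, if and only if the underlying L\'evy process has continuous local times. For the counting measures of first hitting points the criterion is different: the range of the L\'evy process must not be nowhere dense. Both results extend to critical trees with a finite variance spine, whenever their harmonic measure is non-trivial. An example shows that the slope of the cumulant at its root cannot be allowed to be infinite.
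\end{abstract}

\section{Introduction}

Whether the local times of a Markov process vary continuously with the level is a classical question. For L\'evy processes, it was settled in the 1980s by Barlow and Hawkes \cite{B85,BH,B88}. We shall see that their criterion also decides a strong law of large numbers for the self-similar Markov trees of Bertoin, Curien and Riera \cite{BCR}.

Such a tree is a random compact real tree $T$ with a decoration $g:T\to[0,\infty)$, which records the sizes of the individuals of a branching population. During the life of one individual, $\log g$ is a time-changed L\'evy process $\xi$. When $\xi$ has local times, Bertoin, Riera and Rosales-Ortiz \cite{BRR} attach two measures on $T$ to each level $x>0$. One is the local time measure $L(x,\dd t)$. The other is the counting measure $N(x,\dd t)$ of the points where a branch hits $x$ for the first time. Suppose that the cumulant $\kappa$ has a root $\omega$ with $-\infty<\kappa'(\omega)<0$, and that the reproduction has a moment of order $p>1$. Then \cite[Theorem 5.2]{BRR} provides a sequence $x_n\to0$ along which both measures, divided by their mean masses, converge almost surely to the harmonic measure $\mu$. The sequence is extracted from a convergence in probability and is not explicit.

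Our main result, Theorem \ref{T:main}, determines when the subsequence can be dispensed with. With no moment condition at all:
\begin{itemize}
\item both convergences hold almost surely along every sequence such that $\sum x_n^p<\infty$ for some $p>0$, for instance $x_n=1/n$;
\item the normalized local time measure converges almost surely to $\mu$ as $x\to0+$ if and only if the local times of $\xi$ are continuous;
\item when $\mu$ is non-trivial, the normalized counting measure converges almost surely to $\mu$ as $x\to0+$ if and only if the range of $\xi$ is not nowhere dense.
\end{itemize}
The two criteria are not equivalent. The theorem also covers the critical trees of Curien, Hu and Qian \cite{CHQ}, for which $\kappa(\omega)=\kappa'(\omega)=0$ and $\kappa''(\omega)<\infty$. There $L(x,T)$ has infinite mean, and the same three statements hold for
$$\tfrac12\kappa''(\omega)\,x^\omega L(x,\dd t)\qquad\text{and}\qquad |\log x|\,x^\omega N(x,\dd t),$$
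under the logarithmic moment condition that is equivalent to the non-triviality of $\mu$. As a by-product, Corollary \ref{C:length} removes the subsequences from the approximations of $\mu$ by weighted length measures in \cite{BCR,CHQ}, for trees that have local times. Finally, Proposition \ref{P:slope} shows that even convergence in probability may fail when $\kappa'(\omega)=-\infty$. We do not look for other normalizations when $\mu$ vanishes.

Apart from \cite{BRR}, the closest earlier results are Nerman's strong law for general branching processes \cite{Ner} and its extension to branching random walks on the line by Meiners \cite{Mei}. Given some extra integrability, they are suited to the masses $L(x,T)$ in the subcritical case with continuous local times. They do not cover the critical case, nor the variables $N(x,T)$, which depend on entire ancestral lines. For branching Brownian motion, the critical asymptotics of the number of first hitting points go back to Neveu \cite{Nev}. Our proof borrows first passage lines from \cite{Ner}, truncation under a logarithmic moment from Asmussen and Hering \cite{AH}, and the barrier with its renewal function from \cite{BK,Aid}. We pass from sequences to the continuum by bracketing, as in the Glivenko--Cantelli theorem.

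Section \ref{S:trees} sets up the model and gathers first moment estimates. Section \ref{S:levy} presents two dichotomies for L\'evy processes. The main theorem is stated and proved in Section \ref{S:main}, and Section \ref{S:comp} contains the corollary and the examples.

\section{Self-similar Markov trees and their spine}\label{S:trees}

\subsection{The population and its measures}

We follow \cite[Chapter 2]{BCR}. Fix a characteristic quadruplet $(\sigma^2,\mathrm a,\La;\alpha)$. The \emph{life} $\theta$ of an individual consists of a Poisson measure with intensity $\dd t\,\La(\dd y_0,\dd\mathbf y)$ and of a L\'evy process $\xi$ started from $0$, with Laplace exponent $\psi$, whose jumps are the coordinates $y_0$ of the atoms. A jump to $-\infty$ kills the individual. Each atom $(t,y_0,\mathbf y)$ up to the lifetime produces children with relative sizes $\exp(\xi_{t-}+y_j)$, $j\ge1$. We enumerate the children and write $\tau_i$ for the birth time and $\e^{-X_i}$ for the relative size of the $i$-th one.

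The individuals $u$ of the Ulam tree $\U$ receive independent lives $\theta_u$; fictitious individuals are always omitted. We call \emph{position} the quantity $-\log(\text{size})$. Thus $u$ is born at $V_u$, where $V_\varnothing=0$ and $V_{ui}=V_u+X_{ui}$, and it then moves as $V_u-\xi^u$. The notation $\E^z$ means that $V_\varnothing=z$ instead. The \emph{ancestral path} of $u$ follows each strict ancestor of $u$ until just before the birth of the next one, and ends at $V_u$. Its supremum $\bar V_u$ satisfies
$$\bar V_{ui}=\max(\bar V_u,V_u+H_{ui}),\qquad\text{where } H_i=\max\Big(X_i,\sup_{t<\tau_i}(-\xi_t)\Big).$$
With $\La_1$ the second marginal of $\La$, the cumulant is
$$\kappa(\gamma)=\psi(\gamma)+\int\La_1(\dd\mathbf y)\sum_{j\ge1}\e^{\gamma y_j}.$$

\begin{assumption}\label{A}
There are $0<\omega<\gamma_0$ with $\kappa(\omega)=0$ and $\kappa(\gamma_0)<\infty$, and one of the following holds, derivatives being taken from the right.
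\begin{itemize}
\item[(S)] $-\infty<\kappa'(\omega)<0$. We then set $d=0$ and $c=1/|\kappa'(\omega)|$.
\item[(C)] $\kappa'(\omega)=0$ and $\kappa''(\omega)<\infty$. We then set $d=1$ and $c=2/\kappa''(\omega)$.
\end{itemize}
Moreover, as in \cite{BRR}, $\xi$ has occupation densities and $0$ is regular for itself.
\end{assumption}

This assumption is in force except in Section \ref{S:slope}. Put
$$s(\mathbf y)=\sum_{j\geq1}\e^{\omega y_j},\qquad q=\int s\,\dd\La_1=-\psi(\omega).$$
We have $q>0$, for otherwise $\kappa=\psi$, and strict convexity with $\psi(0)\le0$ would give $\kappa'(\omega)>0$. Decreasing $\gamma_0$, we may suppose that $\eta:=\gamma_0-\omega\le\omega$, that $\psi(\gamma_0)<0$, and that $\kappa(\gamma_0)<0$ in case (S).

The Lamperti transformation turns each life into a decorated segment, and gluing these segments produces a compact tree $T$. See \cite{BCR} in case (S), and \cite[Theorem 1.2]{CHQ}, which rests on \cite[Theorem 1.3]{AHS}, in case (C). Let $T_u$ be the closed subtree formed by $u$ and its descendants, and $\rho_u$ its root. We use two features of the construction: almost surely, $\max_{|u|=n}\operatorname{diam}T_u\to0$, and only finitely many individuals ever exceed any given positive size.

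The measure $L(x,\dd t)$ is the sum over $u$ of the local time measures of $V_u-\xi^u$ at $y=-\log x$, carried to the segments by the time change. The measure $N(x,\dd t)$ has a unit atom at the first hitting point of $y$ by $u$, for every $u$ that hits $y$ and whose ancestral path avoids $y$ before the birth of $u$. In other words, we read the decoration along each branch as a right-continuous function. This defines $N(x,\cdot)$ for all $x$ at once, and agrees a.s.\ with \cite{BRR} for each fixed $x$.

The harmonic measure is built from the a.s.\ limits of the additive or derivative martingales \cite{BK},
$$m_u=\lim_{n\to\infty}\sum_{w\succeq u,\ |w|=n}V_w^{\,d}\,\e^{-\omega V_w}.$$
We check below that $m_u=\sum_im_{ui}$. Hence the $m_u$ are the cylinder masses of a measure on $\mathbb N^{\mathbb N}$, and $\mu$ is its image under the map sending a ray to the limit of the points $\rho_u$ along it. The relevant moment condition is
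\begin{equation}\label{LOG}
\int\La_1(\dd\mathbf y)\,s(\mathbf y)\log_+^{1+d}s(\mathbf y)<\infty .
\end{equation}
For comparison, \cite[Assumption 5.1]{BRR} asks for (S) and $\int s^p\,\dd\La_1<\infty$ for some $p>1$. Let $W=\sum_i\e^{-\omega X_i}$, and write $W_u$ for its copy in the life of $u$.

\begin{lemma}\label{L:W}
Condition \eqref{LOG} holds if and only if $\E(W\log_+^{1+d}W)<\infty$.
\end{lemma}

\begin{proof}
We have $W=\sum\e^{\omega\xi_{t-}}s(\mathbf y)$, the sum being over the atoms. Let $p=\gamma_0/\omega\in(1,2]$. The atoms with $s\le1$ contribute a variable in $L^p$. Indeed, their compensator is at most $q\int\e^{\omega\xi_t}\dd t$, which is in $L^p$ by Minkowski's inequality. By the Burkholder--Davis--Gundy inequality, the compensated sum has $p$-th moment at most a constant times $q\int\E(\e^{\gamma_0\xi_t})\dd t$.

Suppose that the other atoms have a positive rate, which is at most $q$. Let $t_j$ be their times, $s_j$ the values of $s$, and $\beta_j=\e^{\omega\xi_{t_j-}}$, which is independent of $s_j$. The sequence $\E(\beta_j^p)$ is geometric by the Markov property and summable by the compensation formula. So $a=\sum\|\beta_j\|_p$ is finite. The function $\phi(t)=t\log^{1+d}(\e+t)$ is convex, and $\phi(bt)\le C(1+b^p)\phi(t)$. Jensen's inequality with weights $\|\beta_j\|_p/a$ gives $\E\phi(\sum\beta_js_j)\le C(1+a^p)\E\phi(s_1)$. The converse follows from $W\ge\beta_1s_1$.
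\end{proof}

When $\E(W\log_+^{1+d}W)=\infty$, the limits $m_u$ vanish a.s. This is Biggins' theorem in the form given by Lyons \cite{Lyo} in case (S) (see also \cite{BM}), and Chen's theorem \cite{Chen} in case (C). So $\mu=0$ if \eqref{LOG} fails.

\subsection{The spine and its Green function}

Let $Y$ be the L\'evy process such that $-Y$ has Laplace exponent $\kappa(\omega+\cdot)$. We view $-Y$ as the sum of a L\'evy process with exponent $\psi(\omega+\cdot)+q$ and an independent compound Poisson process with rate $q$ and arrival times $0=e_0<e_1<\cdots$. The compensation formula and induction give the many-to-one formula
\begin{equation}\label{MTO}
\E\sum_{|u|=n}\e^{-\omega V_u}F(\text{ancestral path of }u)=\E F(Y_t:t\le e_n).
\end{equation}
In particular $\E W=1$. The random walk $S_n=Y_{e_n}$ has absolutely continuous steps, with $\E S_1=|\kappa'(\omega)|/q$, and $\E S_1^2=\kappa''(\omega)/q$ in case (C). Since $\E|Y_1|^{1+d}<\infty$, we also have
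\begin{equation}\label{Hmom}
\E\sum_i\e^{-\omega X_i}H_i^{1+d}=\E\Big(\big(\sup_{t\le e_1}Y_t\big)^{1+d}\Big)<\infty.
\end{equation}

Fix $A\ge0$, on which constants $C$ may depend. Let $\U_A$ be the set of $u$ such that $V_w\ge-A$ for all $w\preceq u$, and let $\Omega_A$ be the event that all individuals belong to $\U_A$. The maximal inequality for the additive martingale gives $\P(\Omega_A)\ge1-\e^{-\omega A}$.

Let $U^+$ and $U^-$ be the renewal measures on $\R_+$ of the ascending and descending ladder heights of $S$. Let $m^+$ be the mean ascending ladder height, which is finite. Put
$$h(z)=\frac{U^-([0,z+A])}{q\,m^+},$$
so that $h=0$ on $(-\infty,-A)$. Then
\begin{equation}\label{h}
\E h(z+S_1)=h(z)\quad(z\ge-A),\qquad h(z)\sim cz^d\quad(z\to\infty).
\end{equation}
The first identity is classical \cite{Tan}. In case (S), the second follows from $U^-(\R_+)=m^+/\E S_1$. In case (C), it follows from the renewal theorem and the fact that the product of the two mean ladder heights is $\E S_1^2/2$; see \cite[Chapters XII and XVIII]{Fel}.

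For $f\ge0$ and $z\ge-A$, use \eqref{MTO} and split the walk at its minimum to get
\begin{align}
G_f(z,y)&:=\E^z\sum_{u\in\U_A}\e^{-\omega(V_u-z)}f(y-V_u)\notag\\
&=\int_{[0,z+A]}U^-(\dd a)\,(U^+*f)(y-z+a).\label{WH}
\end{align}
When $f$ is directly Riemann integrable, the key renewal theorem shows that
\begin{equation}\label{green}
\frac{G_f(z,y)}{h(z)}\text{ is bounded, and tends to }q\int f\text{ uniformly as }y-z\to\infty.
\end{equation}
For $j\in\mathbb Z$, let
$$O_j=\sum_{u\in\U_A}\e^{-\omega V_u}\ind{j\le V_u<j+1},$$
and let $O_j(r)$ be the same sum restricted to $\bar V_u>r$.

\begin{lemma}\label{L:O}
We have $\E O_j\le C$. In case (S), for all $z\geq-A$ and $r\in\R$,
$$\E^zO_j\le C\e^{-\omega z}\e^{-\eta(z-j)^+}\quad\text{and}\quad\E O_j(r)\le C\e^{-\eta(r-j)}.$$
In case (C), $\E O_j(r)\le Cj/r$ for $j,r\ge1$.
\end{lemma}

\begin{proof}
By \eqref{MTO}, we have to count the visits to $[j,j+1)$ of the walk killed below $-A$. From $z$, their mean number is at most $Ch(z)$ by \eqref{green}. By the Markov property at the first visit, it is also at most $Ch(j+1)$ times the probability of a visit.

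Let $\vartheta=\inf\{t:Y_t>r\}$. In case (S), $h$ is bounded and $\e^{-\eta Y}$ is a supermartingale. So from $z$, the process $Y$ goes below $j+1$ with probability at most $\e^{-\eta(z-j-1)}$. We apply this at time $0$ and at time $\vartheta$.

In case (C), let $n^*=\min\{n:e_n\ge\vartheta\}$. Given the past at $\vartheta$, we have $S_{n^*}\ge r$ with probability at least $\P(S_1\ge0)>0$. By \eqref{h}, the killed walk reaches $[r,\infty)$ with probability at most $h(0)/h(r)$. Therefore the walk is not killed before $n^*$ with probability at most $C/r$. From $n^*$ on, the mean number of visits is at most $Cj$.
\end{proof}

In particular,
\begin{equation}\label{count}
\E\#\{u\in\U_A:V_u\le r\}\le C\e^{\omega r},
\end{equation}
and since $A$ is arbitrary, $\min_{|u|=n}V_u\to\infty$ a.s.

\section{Some background on local times and ranges}\label{S:levy}

In this section, $\xi^\circ$ is the process $\xi$ without its killing, and $u^1$ is its continuous $1$-potential density. We refer to \cite[Chapters II and V]{LP} for standard facts.

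\subsection{Continuity of local times}

Let $\ell(a,t)$ be a jointly measurable version of the local times of $\xi$. It is continuous in probability in $a$. The function $v(a)=\E\ell(a,\infty)$ is continuous and positive, and $v(a)/v(0)$ is the probability of hitting $a$. Given that $a$ is hit, $\ell(a,\infty)$ is exponential with mean $v(0)$. Using also $\psi(\gamma_0)<0$, we get
\begin{equation}\label{ell}
\E\big(\ell(a,\infty)^k\big)=k!\,v(0)^{k-1}v(a),\qquad\P(\sup\xi\ge a)\le\e^{-\gamma_0a}.
\end{equation}

\begin{theorem}[Barlow and Hawkes \cite{B85,BH,B88}; see also \cite{MR}]\label{T:BH}
Let $\bar\varrho$ be the non-decreasing rearrangement on $[0,1]$ of $\varrho(a)=(2u^1(0)-u^1(a)-u^1(-a))^{1/2}$. If
\begin{equation}\label{BH}
\int_{0+}\frac{\bar\varrho(a)}{a\sqrt{\log(1/a)}}\,\dd a<\infty,
\end{equation}
then $\ell$ has a jointly continuous version. Otherwise, for some $t>0$, we have $\sup_{a\in\mathbb Q}\ell(a,t)=\infty$ with positive probability.
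\end{theorem}

By continuity in probability, this supremum is a.s.\ unchanged if $\mathbb Q$ is replaced by another countable dense set. Under \eqref{BH} we always use the continuous version. We then write $\ell^+_\delta$ and $\ell^-_\delta$ for the maximum and the minimum of $\ell(a,\infty)$ over $|a|\le2\delta$.

\begin{lemma}\label{L:sup}
Under \eqref{BH}, $\ell_1^+$ has an exponential moment, and $\E\ell_\delta^\pm\to v(0)$ as $\delta\to0$.
\end{lemma}

\begin{proof}
The process $\xi$ eventually leaves every compact set, so $\ell(\cdot,\infty)$ is continuous. Choose $b$ with $\P(\max_{|a|\le5}\ell(a,\infty)\ge b)\le1/2$. By the Markov property at the entrance time in $(-3,3)$, the event $\{\ell_1^+\ge b\}$ has probability at most $1/2$ from any starting point. The functional $t\mapsto\max_{|a|\le2}\ell(a,t)$ is continuous and subadditive, so the Markov property gives $\P(\ell_1^+\ge kb)\le2^{-k}$. The second claim follows by dominated convergence.
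\end{proof}

\subsection{The interior of the range}

We say that $\xi$ has \emph{nowhere dense range} if a.s.\ $\xi^\circ([0,t])$ is nowhere dense for all $t$. This phenomenon was studied by Kesten \cite{Kes}. Define
$$\varsigma_\delta=\inf\{t:[-2\delta,2\delta]\subset\xi([0,t])\}.$$
Zero--one laws of the following kind are due to Barlow \cite{B81}. We prove the form that we need.

\begin{lemma}\label{L:range}
If the range of $\xi$ is not nowhere dense, then $\varsigma_\delta\to0$ a.s.\ as $\delta\to0$.
\end{lemma}

\begin{proof}
We may suppose that there is no killing. Let $F_t$ be the closure of $\xi([0,t])$. There is a non-degenerate compact interval $I$ such that $\vartheta=\inf\{t:I\subset F_t\}$ is finite with probability $p>0$. This time is the first zero of the non-increasing right-continuous process $\Delta(t)=\max_{a\in I}\operatorname{dist}(a,F_t)$. When $\vartheta<\infty$, the closure of $\xi([0,\vartheta))$ contains all but at most one point of $I$. It thus contains $I$, and $\Delta(\vartheta-)=0$. So on this event, the stopping times $\vartheta_n=\inf\{t:\Delta(t)\le1/n\}$ are strictly smaller than $\vartheta$ and converge to it.

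Let $p(\epsilon)$ be the supremum of $\P(I'\subset F_\epsilon)$ over non-empty open intervals $I'$. When $\vartheta_n<\infty$, the set $I\setminus F_{\vartheta_n}$ contains such an interval. The Markov property gives $\P(\vartheta\le\vartheta_n+\epsilon<\infty)\le p(\epsilon)$, whence $p(\epsilon)\ge p$ for every $\epsilon>0$.

Pick open intervals $I_k$ with $\P(I_k\subset F_{1/k})\ge p/2$, and points $a_k\in I_k$. By right-continuity, $a_k\to0$. By continuity of $u^1$, the hitting time of $-a_k$ tends to $0$ in probability. Restarting at this time, we see that for every $t>0$, the set $F_t$ is a neighborhood of $0$ with probability at least $p/2$. By Blumenthal's law, this holds a.s.\ for all $t>0$.

It remains to remove the closure. Apply the last conclusion at the first zero after each rational time, and recall that $0$ is regular. We find in $[0,t]$ two disjoint time intervals on each of which the closed range is a neighborhood of $0$. A point of both neighborhoods that is not in $\xi([0,t])$ is the starting point of two distinct jumps. But $\xi$ spends zero time at every point, so by the compensation formula, a.s.\ no jump starts from the starting point of an earlier jump.
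\end{proof}

\section{Almost sure approximation of the harmonic measure}\label{S:main}

Let $b(x)=\E L(1,T)$ in case (S) and $b(x)=c|\log x|$ in case (C), and set
$$\bar L_x=c^{-1}x^\omega L(x,\cdot),\qquad\bar N_x=c^{-1}b(x)x^\omega N(x,\cdot).$$
In case (S), both mean masses tend to $1$ (see Section \ref{S:masses}), so these normalizations are equivalent to those of \cite{BRR}. A deterministic sequence of levels $x_n=\e^{-y_n}$ is \emph{admissible} if $\sum x_n^p<\infty$ for some $p>0$. We use the same word for $(y_n)$.

\begin{theorem}\label{T:main}
Under Assumption \ref{A}, we have $\P(\mu\ne0)>0$ if and only if \eqref{LOG} holds. Suppose either (S) alone, or (C) and \eqref{LOG}. Then the following hold for the weak convergence of measures on $T$.
\begin{enumerate}
\item[(i)] For every admissible sequence, $\bar L_{x_n}\to\mu$ and $\bar N_{x_n}\to\mu$ a.s. In particular, both convergences hold in probability as $x\to0+$.
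\item[(ii)] Under \eqref{BH}, $\lim_{x\to0+}\bar L_x=\mu$ a.s. If \eqref{BH} fails, then for any version of the local times, $\limsup_{x\to0+}\bar L_x(T)=\infty$ a.s.\ on the event that the population is infinite. This event has positive probability.
\item[(iii)] If the range of $\xi$ is not nowhere dense, then $\lim_{x\to0+}\bar N_x=\mu$ a.s. Otherwise, $\liminf_{x\to0+}\bar N_x(T)=0$ a.s.
\end{enumerate}
\end{theorem}

The first sentence translates known results on martingales through Lemma \ref{L:W}; the content of the theorem is (i)--(iii). The main step is a strong law for sums over individuals, Proposition \ref{P:law}. We first isolate a set of births which has finite total weight and does not depend on the level. The fluctuations caused by all other births are then extremely small.

\subsection{Irregular births}

Enumerate $\U$ so that ancestors come before descendants. Series over $\U$ are summed in this order, and martingales refer to the filtration that reveals the lives in this order. We write $\E_u$ for integration over $\theta_u$ only. For a family $\Phi=(\Phi_u)$ of non-negative variables such that $\Phi_u$ depends only on the lives of the strict ancestors of $u$, let
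$$D_u\Phi=\sum_i\Phi_{ui}-\E_u\sum_i\Phi_{ui}.$$
The basic example is
$$\pi_u=\e^{-\omega V_u}h(V_u)\ind{u\in\U_A},$$
for which $\E_u\sum_i\pi_{ui}=\pi_u$ by \eqref{h}. For $r\geq0$, let $B_r=\{u\in\U_A:\bar V_u\le r\}$, and let $\mathcal C_r$ be the set of individuals of $\U_A\setminus B_r$ whose parent is in $B_r$. The sets $B_r$ are finite by \eqref{count}, and they increase to $\U_A$.

Call the child $ui$ \emph{regular} if
$$V_u\ge1,\qquad\bar V_u\le V_u^4,\qquad H_{ui}\le V_u,\qquad W_u\le\e^{\omega V_u/2},$$
and let $\iota_u$ be the sum of $\pi_{ui}$ over the irregular children of $u$.

\begin{lemma}\label{L:irr}
Under \eqref{LOG}, $\E\sum_u\iota_u<\infty$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:O}, the parents that violate one of the first two conditions contribute at most
$$C+\sum_{j\ge1}h(j+1)\,\E O_j(j^4)<\infty.$$
Let $\Theta_i=\max(H_i,2\omega^{-1}\log_+W)$. The remaining irregular children satisfy $\Theta_{ui}>V_u\ge1$. Since $\E O_j\le C$, they contribute at most
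$$C\sum_{j\ge1}\E\sum_i\e^{-\omega X_i}h(j+1+H_i)\ind{\Theta_i>j}\le C\,\E\sum_i\e^{-\omega X_i}(1+\Theta_i)^{1+d}.$$
This is finite by \eqref{Hmom} and Lemma \ref{L:W}.
\end{proof}

\begin{lemma}\label{L:fluct}
Assume \eqref{LOG}. Let $\Phi^n$, $n\geq1$, be families as above with $\Phi^n_u\le C_0\pi_u$, and let $(r_n)$ be admissible. Each series $\sum_uD_u\Phi^n$ converges a.s.\ and unconditionally in $L^1$, and
$$\lim_{n\to\infty}\sum_{u\notin B_{r_n}}D_u\Phi^n=0\qquad\text{a.s.}$$
\end{lemma}

\begin{proof}
Write $D_u\Phi^n=D'_{u,n}+D''_{u,n}$ by separating regular from irregular children in both terms. We have $|D''_{u,n}|\le C_0(\iota_u+\E_u\iota_u)$. This bound does not depend on $n$, and its sum is integrable by Lemma \ref{L:irr}. This settles the terms $D''$.

If $u$ has a regular child, then $V_u\ge\bar V_u^{1/4}$ and
$$\sum_{i:\,ui\text{ regular}}\Phi^n_{ui}\le C_0\,\e^{-\omega V_u}W_u\,h(2V_u)\le C\e^{-\omega V_u/3}.$$
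Hence $\E_u((D'_{u,n})^2)\le C\e^{-\omega V_u/3}\pi_u$. The variable $Q=\sum_u\e^{-\omega V_u/6}\pi_u$ is integrable by Lemma \ref{L:O}. So the martingale differences $D'_{u,n}$ have summable variances, which proves the first claim.

Let $\epsilon_n=\exp(-\omega r_n^{1/4}/6)$. The event $\{u\notin B_{r_n}\}$ is predictable. The martingale $\sum_{u\notin B_{r_n}}D'_{u,n}$ has increments bounded by $C\epsilon_n$, and its predictable quadratic variation is at most $C\epsilon_nQ$. Freedman's inequality \cite{Fre} gives, for $t,b>0$,
$$\P\Big(\Big|\sum_{u\notin B_{r_n}}D'_{u,n}\Big|>t,\ Q\le b\Big)\le2\exp\Big(-\frac{t^2}{2C\epsilon_n(b+t)}\Big).$$
The right side is $O(\e^{-pr_n})$ for every $p$, and the Borel--Cantelli lemma concludes.
\end{proof}

Still under \eqref{LOG}, set $M=\pi_\varnothing+\sum_uD_u\pi$. The non-negative martingale
$$\sum_{|u|=n}\pi_u=\pi_\varnothing+\sum_{|u|<n}D_u\pi$$
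converges to $M$ in $L^1$ and a.s. Thus $\E M=h(0)>0$. By \eqref{h}, $M\le c\,m_\varnothing$, and
\begin{equation}\label{Mm}
M=c\,m_\varnothing\qquad\text{on }\Omega_A.
\end{equation}
In particular $\P(m_\varnothing>0)>0$. Let $M^{(i)}$ be the limit of the part of this martingale that comes from the descendants of the child $i$. Replacing $A$ by $A+V_i$, we get $\E(M^{(i)}\mid\theta_\varnothing)=\pi_i$. The two sides of Fatou's inequality $M\ge\sum_iM^{(i)}$ therefore have the same mean, and are equal. Letting $A\to\infty$ gives $m_\varnothing=\sum_im_i$, and likewise $m_u=\sum_im_{ui}$, as announced.

\subsection{A strong law for scores}

A \emph{score} is specified by measurable functions $\varphi(z,\theta)\ge0$ and $k_i(z,\theta)\in\{0,1\}$, $i\geq1$. We set $K_\varnothing=1$, $K_{ui}=K_uk_i(V_u,\theta_u)$, $\bar\varphi(z)=\E\varphi(z,\theta)$, and
$$Z=\sum_{u\in\U_A}K_u\,\varphi(V_u,\theta_u),\qquad\hat Z=\sum_{u\in\U_A}K_u\,\bar\varphi(V_u).$$
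Suppose that $\E Z<\infty$, and let $\Phi_u=\ind{u\in\U_A}K_u\,\E^{V_u}Z$. By the branching property, the martingale obtained by conditioning $\hat Z$ on the successive lives starts from $\Phi_\varnothing$ and has increments
$$D_u\Phi=\ind{u\in\U_A}K_u\bar\varphi(V_u)+\sum_i\Phi_{ui}-\Phi_u.$$
Their sum over the finite set $B_r$ telescopes, so that
\begin{equation}\label{dec}
\hat Z=\sum_{u\in B_r}K_u\bar\varphi(V_u)+\sum_{u\in\mathcal C_r}\Phi_u+\sum_{u\notin B_r}D_u\Phi.
\end{equation}

We say that a score is \emph{located at $y$}, with constant $C_0$, if for all $z$:
\begin{enumerate}
\item[(a)] $k_i(z,\theta)=1$ whenever $z+H_i<y-1$;
\item[(b)] $\bar\varphi(z)\le C_0\min(1,\e^{-\gamma_0(z-y)})$;
\item[(c)] $\E(\varphi(z,\theta)^j)\le j!\,C_0^{j-1}\bar\varphi(z)$ for all $j\ge2$.
\end{enumerate}
Condition (b) implies
\begin{equation}\label{dom}
\hat Z\le C\e^{\omega y}\sum_j\e^{-\eta|j-y|}O_j,
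\end{equation}
and in particular $\E Z<\infty$. In the next two statements, $(y_n)$ is admissible, $Z_n$ is located at $y_n$ with a constant independent of $n$, and $a_n\ge\e^{\omega y_n/2}$ for large $n$.

\begin{lemma}\label{L:comp}
Almost surely, $Z_n-\hat Z_n=o(\hat Z_n+a_n)$.
\end{lemma}

\begin{proof}
For $0<\lambda\le1/(2C_0)$, condition (c) gives
$$\E\,\e^{\pm\lambda\varphi(z,\theta)}\le\exp\big((\pm\lambda+2C_0\lambda^2)\bar\varphi(z)\big).$$
So $\exp(\pm\lambda(Z_n-\hat Z_n)-2C_0\lambda^2\hat Z_n)$ is the limit of a positive supermartingale started from $1$. Therefore
$$\P\big(|Z_n-\hat Z_n|>2C_0\lambda\hat Z_n+\lambda a_n\big)\le2\e^{-\lambda^2a_n},$$
which is summable.
\end{proof}

\begin{proposition}\label{P:law}
Assume \eqref{LOG}. Suppose that the ratios
$$R_n(z)=\frac{\E^zZ_n}{a_n\e^{-\omega z}h(z)},\qquad z\ge-A,$$
are uniformly bounded, and that $\limsup_n\sup_{-A\le z\le y_n/2}|R_n(z)-1|\le\epsilon$. Then
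$$\limsup_{n\to\infty}|Z_n/a_n-M|\le\epsilon M\qquad\text{a.s.}$$
\end{proposition}

\begin{proof}
By Lemma \ref{L:comp}, we may replace $Z_n$ by $\hat Z_n$. Apply \eqref{dec} with $r=r_n=y_n/4$ and divide by $a_n$. Note that $\Phi_u/a_n=K_uR_n(V_u)\pi_u\le C\pi_u$.

By \eqref{count}, the Borel--Cantelli lemma and monotonicity, $\#B_r=o(\e^{2\omega r})$ a.s. So the first term tends to $0$. The third term tends to $0$ by Lemma \ref{L:fluct}. The same lemma gives
$$\sum_{u\in\mathcal C_{r_n}}\pi_u=M-\sum_{u\notin B_{r_n}}D_u\pi\longrightarrow M.$$
The irregular individuals of $\mathcal C_{r_n}$ lie outside $B_{r_n}$, so their total weight $\pi$ tends to $0$ by Lemma \ref{L:irr}. A regular $u\in\mathcal C_{r_n}$ satisfies $V_u\le\bar V_u\le2r_n=y_n/2$. For large $n$, it has $K_u=1$ by (a), and $|R_n(V_u)-1|\le\epsilon+o(1)$ uniformly. This proves the claim.
\end{proof}

\subsection{Total masses}\label{S:masses}

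Fix $y\ge0$. Let $Z^L_y$ be the score with $\varphi(z,\theta)=\ell(z-y,\infty)$ and $k_i=1$. Let $Z^N_y$ be the score for which $\varphi$ indicates that $z-\xi$ hits $y$, and $k_i$ indicates that it does not do so during $[0,\tau_i)$. Both are located at $y$ by \eqref{ell}. On $\Omega_A$, they equal $L(\e^{-y},T)$ and $N(\e^{-y},T)$.

The function $f(a)=\e^{-\omega a}v(-a)$ is continuous, decays exponentially at both ends, and has integral $\int_0^\infty\e^{t\psi(\omega)}\dd t=1/q$. Writing $G=G_f$, we have
\begin{equation}\label{means}
\E^zZ^L_y=\e^{\omega(y-z)}G(z,y),\qquad\E^zZ^N_y=\frac{\E^zZ^L_y}{G(y,y)}.
\end{equation}
The first identity is the definition of $G$. For the second, split the local time according to the first hitting point that precedes it. By the strong Markov property, each such point accounts for a mean local time $\E^yZ^L_y=G(y,y)$.

Without the barrier, \eqref{WH} and \eqref{means} hold with $A=\infty$. In case (S), the measure $U^-$ is finite. This gives $\E\bar L_x(T)=\E\bar N_x(T)\to1$ and $G(y,y)\to\E L(1,T)$. In case (C), the measure $U^-$ is infinite, so $\E L(x,T)=\infty$ and $G(y,y)\sim h(y)$. In both cases,
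\begin{equation}\label{Gyy}
G(y,y)\sim b(\e^{-y})\qquad(y\to\infty).
\end{equation}

\begin{proposition}\label{P:mass}
Under \eqref{LOG}, the convergences asserted in Theorem \ref{T:main} hold for the total masses.
\end{proposition}

\begin{proof}
By \eqref{Mm} and \eqref{Gyy}, and since $\P(\Omega_A)\to1$, it suffices to show that
\begin{equation}\label{goal}
\e^{-\omega y}Z^L_y\to M\qquad\text{and}\qquad G(y,y)\e^{-\omega y}Z^N_y\to M.
\end{equation}
Along admissible sequences, this follows from \eqref{green}, \eqref{means} and Proposition \ref{P:law} with $\epsilon=0$.

For the continuum, let $J=(y-\delta,y+\delta)$ with $\delta\le1$ small. We shall construct scores $Z^\pm_y$ located at $y$, with a constant independent of $y$, such that
\begin{equation}\label{bracket}
Z_y^-\le Z_{y'}\le Z_y^+\quad\text{for all }y'\in J,\qquad\E^zZ_y^+\le(1+\epsilon_\delta)\,\E^zZ_y^-.
\end{equation}
Here $Z$ stands for $Z^L$ or $Z^N$, and $\epsilon_\delta$ does not depend on $y$ or $z$ and tends to $0$ with $\delta$. Proposition \ref{P:law} then applies to $Z_y^\pm$ along $y_n=n\delta$, with $\epsilon=\epsilon_\delta$. The corresponding intervals $J$ cover a half-line. On each of them, the normalization in \eqref{goal} differs from its value at the center by a factor at most $\e^{\omega\delta}+o(1)$. Letting $\delta\to0$ along a sequence proves \eqref{goal} as $y\to\infty$.

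\emph{Brackets for local times.} Assume \eqref{BH}. Take $k_i=1$, and let $\varphi^+$ and $\varphi^-$ be the supremum and the infimum of $\ell(z-y',\infty)$ over $y'\in J$. Let $p(z)$ be the probability that $z-\xi$ meets $J$. The Markov property at the entrance time gives
$$\bar\varphi^-(z)\ge p(z)\,\E\ell^-_\delta,\qquad\E\big(\varphi^+(z,\theta)^j\big)\le p(z)\,\E\big((\ell_\delta^+)^j\big),\quad j\geq1.$$
For small $\delta$, conditions (b), (c) and \eqref{bracket} follow from \eqref{ell} and Lemma \ref{L:sup}.

\emph{Brackets for first hitting points.} Assume that the range is not nowhere dense. Say that the path $z-\xi$ \emph{covers} $J$ if it takes every value in $J$. We define three scores by indicator functions:
\begin{center}
\begin{tabular}{c|l|l}
 & $\varphi=1$ when the path & $k_i=1$ when, during $[0,\tau_i)$, the path\\\hline
$Z^-_y$ & covers $J$ & does not meet $J$\\
$Z^0_y$ & meets $J$ & does not meet $J$\\
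$Z^+_y$ & meets $J$ & does not cover $J$
\end{tabular}
\end{center}
They are located at $y$, and the pathwise inequalities in \eqref{bracket} are clear. Let $n_0(z)=\E^zZ_y^0$. The Markov property at the entrance time in $J$ gives
\begin{equation}\label{low}
\E^zZ_y^-\ge\P(\varsigma_\delta<\infty)\,n_0(z).
\end{equation}
Consider the children that the individuals counted by $Z^0_y$ beget after entering $J$. Since $\E W=1$, the sum of $\e^{-\omega V_u}$ over these children has mean at least $\e^{-\omega(y+\delta)}n_0(z)$. Their ancestral paths first meet $J$ during the life of the parent. For the spine, these events are disjoint for different generations, so by \eqref{MTO} the same mean is at most $\e^{-\omega z}$. Hence
\begin{equation}\label{n0}
n_0(z)\le\e^{\omega(y+\delta-z)}.
\end{equation}

Define the \emph{rank} of an individual counted by $Z_y^+$ as the number of its strict ancestors that meet $J$ before the birth of the next ancestor. Those of rank $0$ are exactly the ones counted by $Z_y^0$. Let $n_j(z)$ be the mean number of rank $j$, with $n_j=0$ below $-A$. For an individual of positive rank, the first ancestor that meets $J$ in this way is counted by $Z_y^0$. It begets the next ancestor after entering $J$, and no later than the time at which it covers $J$. The Markov property thus gives
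$$n_{j+1}(z)\le n_0(z)\sup_{|z'-y|\le\delta}\E\sum_{i:\,\tau_i\le\varsigma_\delta}n_j(z'+X_i).$$
By \eqref{n0} and induction, $n_j\le\beta_\delta^{\,j}\,n_0$, where
$$\beta_\delta=\e^{2\omega\delta}\,\E\sum_{i:\,\tau_i\le\varsigma_\delta}\e^{-\omega X_i}.$$
Lemma \ref{L:range} and dominated convergence show that $\beta_\delta\to0$ and $\P(\varsigma_\delta<\infty)\to1$. So $\E^zZ_y^+\le n_0(z)/(1-\beta_\delta)$ for small $\delta$. Together with \eqref{low}, this proves \eqref{bracket}.
\end{proof}

\subsection{Without the logarithmic moment}

\begin{proposition}\label{P:deg}
Assume (S), and that \eqref{LOG} fails. If $Z_n$ is located at $y_n$, with a fixed constant and $(y_n)$ admissible, then $\e^{-\omega y_n}Z_n\to0$ a.s.
\end{proposition}

\begin{proof}
By \eqref{dom} and Lemma \ref{L:comp}, it suffices to prove that $O_j\to0$ a.s. The variable $O_j$ is itself a score. Let $\Phi^j_u=\ind{u\in\U_A}\E^{V_u}O_j$, which is at most $C\pi_u$. For $j\geq1$, \eqref{dec} gives
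\begin{equation}\label{Odec}
O_j\le C\sum_{u\in\mathcal C_{j-1}}\pi_u+\sum_{u\notin B_{j-1}}D_u\Phi^j.
\end{equation}
By the branching property at the lines $\mathcal C_r$, the process $M(r)=\sum_{\mathcal C_r}\pi_u$, $r\in\mathbb N$, is a non-negative supermartingale. Call its limit $M'$, and let $\mathcal F_n$ be generated by the lives of generations less than $n$. We have
$$\E(M(r)\mid\mathcal F_n)\le\sum_{u\in\mathcal C_r,\,|u|\le n}\pi_u+\sum_{|u|=n}\pi_u.$$
The first sum vanishes as $r\to\infty$. The second vanishes as $n\to\infty$, since $m_\varnothing=0$. Fatou's lemma yields $M'=0$.

For the last term of \eqref{Odec}, let $\Gamma_u=\{W_u\le\e^{\omega V_u}\}$. The mean number of $u\in\U_A$ for which $\Gamma_u$ fails is at most $C\sum_{k\ge-A-1}\e^{\omega k}\P(W>\e^{\omega k})$, which is finite as $\E W=1$. So for large $j$ and all $u\notin B_{j-1}$,
$$D_u\Phi^j\le\tilde D^j_u:=\mathbf 1_{\Gamma_u}\sum_i\Phi^j_{ui}-\E_u\Big(\mathbf 1_{\Gamma_u}\sum_i\Phi^j_{ui}\Big).$$
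Lemma \ref{L:O} gives $\sum_i\Phi^j_{ui}\le C\e^{-\omega V_u}W_u$, and also
$$\sum_{j<\bar V_u+1}\Phi^j_{ui}\le C\e^{-\omega V_{ui}}(1+\bar V_u-V_u)(1+|X_{ui}|),$$
$$\E\sum_{u\in\U_A}\e^{-\omega V_u}(1+\bar V_u-V_u)\ind{k\le V_u<k+1}\le C.$$
By these bounds and the orthogonality of martingale differences,
$$\sum_j\E\Big[\Big(\sum_{u\notin B_{j-1}}\tilde D^j_u\Big)^2\Big]\le C\sum_k\e^{-\omega k}\,\E\Big(W\ind{W\le\e^{\omega(k+1)}}\sum_i\e^{-\omega X_i}(1+|X_i|)\Big).$$
Summing over $k$ inside the expectation bounds this by $C\,\E(1+|S_1|)<\infty$. Hence $\sum_{u\notin B_{j-1}}\tilde D^j_u\to0$ a.s., and $O_j\to0$.
\end{proof}

\subsection{From masses to measures}

\begin{proof}[Proof of Theorem \ref{T:main}]
The first sentence was established after Lemmas \ref{L:W} and \ref{L:fluct}.

Suppose (S), and that \eqref{LOG} fails. Then $\mu=0$, and Proposition \ref{P:deg} gives all the asserted convergences. For the continuum, we apply it along $y_n=n\delta$, to the upper bracket of $Z^L$ and to the number of individuals of $\U_A$ that meet $J$.

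Now assume \eqref{LOG}. Let $\nu_x$ be $\bar L_x$ or $\bar N_x$, and let $x\to0$ in any of the ways covered by Proposition \ref{P:mass}. We argue in the spirit of \cite[Lemma 5.7]{BRR}. Let $\nu_x^u$ be the part of $\nu_x$ due to $u$ and its descendants; it is carried by $T_u$. Given $V_u$, we may apply Proposition \ref{P:mass} to this subpopulation, because admissibility is preserved by translation and $b$ varies slowly. Moreover, the ancestral path of $u$ is bounded, so it plays no role in $N(x,\cdot)$ for small $x$. Therefore, a.s., $\nu_x^u(T)\to m_u$ for every $u$.

Work on this event. Let $F$ be continuous on $T$ and $\epsilon>0$. Choose $n$ such that $F$ oscillates by at most $\epsilon$ on each $T_u$ with $|u|=n$. Choose a finite set $I$ of such individuals with $\sum_Im_u\ge m_\varnothing-\epsilon$. The measure $\nu_x-\sum_I\nu_x^u$ has limiting mass at most $\epsilon$, so
$$\limsup\Big|\nu_x(F)-\sum_{u\in I}m_uF(\rho_u)\Big|\le\epsilon\,(m_\varnothing+\|F\|_\infty).$$
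The same bound holds with $\mu(F)$ in place of $\nu_x(F)$. Hence $\nu_x\to\mu$ weakly.

We turn to the negative assertions. The function $\gamma\mapsto\E\sum_i\e^{-\gamma X_i}$ is strictly convex, and at $\omega$ it equals $1$ and has a non-positive derivative. So the mean number of children exceeds $1$, and the population is infinite with positive probability.

Suppose that \eqref{BH} fails. By Theorem \ref{T:BH}, each individual, given the lives enumerated before it, has a fixed positive probability that its local time is unbounded over the rational positions of some bounded interval. By the conditional Borel--Cantelli lemma, an infinite population contains infinitely many such individuals. Only finitely many of them exceed any given size, so $\bar L_x(T)$ is unbounded on every interval $(0,\epsilon)$. Only countably many levels are involved, so the version is irrelevant.

Finally, if the range of $\xi$ is nowhere dense, then the positions visited by the countably many individuals form a meagre set. By Baire's theorem, $N(x,T)=0$ for a dense set of levels $x$.
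\end{proof}

\section{Length measures and examples}\label{S:comp}

\subsection{Weighted length measures}

Let $\lambda$ be the length measure on $T$ and $\lambda^\gamma=g^{\gamma-\alpha}\lambda$. In \cite{BCR,CHQ}, the measure $\mu$ is obtained as the a.s.\ limit of the normalized $\lambda^\gamma$ along a sequence. The next statement requires neither \eqref{BH} nor any condition on the range.

\begin{corollary}\label{C:length}
Under (S), or under (C) and \eqref{LOG}, we have a.s.
$$\lim_{\gamma\downarrow\omega}(\gamma-\omega)\lambda^\gamma=c\,\mu.$$
\end{corollary}

\begin{proof}
Consider the score $\int_0^1\e^{-\omega a}Z^L_{y+a}\,\dd a$. It is located at $y$, by \eqref{ell} and Jensen's inequality. By \eqref{green} and \eqref{means}, it satisfies the hypotheses on $R_n$ in Proposition \ref{P:law}, with $a_n=\e^{\omega y_n}$ and $\epsilon=0$. The proof of Theorem \ref{T:main}(i) then shows that
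$$\nu_n=\int_n^{n+1}\e^{-\omega y}L(\e^{-y},\cdot)\,\dd y\longrightarrow c\,\mu\qquad\text{a.s.}$$
The occupation formula of \cite{BRR} reads $\lambda^\gamma=\int_\R\e^{-\gamma y}L(\e^{-y},\cdot)\,\dd y$. The part $y<0$ involves finitely many segments, and its mass stays bounded as $\gamma\downarrow\omega$. The remainder is within a factor $\e^{\gamma-\omega}$ of $\sum_{n\ge0}\e^{-(\gamma-\omega)n}\nu_n$, and Abel's theorem concludes.
\end{proof}

\subsection{The two criteria differ}

Under \eqref{BH}, $\ell(\cdot,t)$ is positive near $0$, so the range is not nowhere dense and both measures converge as $x\to0+$. This is the case as soon as $\varrho$ is H\"older continuous at $0$, for instance when $\sigma^2>0$.

Now take $\sigma^2=0$, and let $\xi^\circ$ have L\'evy measure $a^{-2}\ind{-1<a<0}\dd a$. This process has unbounded variation and no positive jumps. So $0$ is regular, local times exist, and the range contains intervals. The real part of the Fourier transform of $u^1$ at a large frequency $t$ is of order $1/(|t|\log^2|t|)$. Hence $\varrho(a)^2$ is of order $1/\log(1/a)$, and \eqref{BH} fails.

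Add enough killing to get $q=-\psi(1)>0$, and let single children of relative size $\e^{-r}$ be born at rate $q\e^r$. Then $\kappa(1)=0$ and $\kappa'(1)=\psi'(1)-qr$, so both (S) and (C) can be arranged, and \eqref{LOG} holds. For these trees, $\bar N_x\to\mu$ a.s.\ as $x\to0+$, whereas $\bar L_x$ diverges on $\{\mu\ne0\}$.

\subsection{Infinite slope}\label{S:slope}

We finally show that the condition $\kappa'(\omega)>-\infty$ cannot be removed from (S), even if we normalize by the exact mean.

\begin{proposition}\label{P:slope}
There is a self-similar Markov tree such that $\xi$ is a Brownian motion with drift, $\kappa(1)=0>\kappa(2)$, $\int s^2\,\dd\La_1<\infty$ and $\E\mu(T)=1$, for which $L(x,\cdot)/\E L(x,T)$ does not converge to $\mu$ in probability.
\end{proposition}

\begin{proof}
Take $\psi(\gamma)=\gamma(\gamma-3)/2$. For an increasing sequence $a_k\ge2^k$ to be chosen, let single children of relative size $\e^{-a_k}$ be born at rate $\lambda_k=2^{-k}\e^{a_k}$. Then
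$$\kappa(\gamma)=\psi(\gamma)+\sum_{k\ge1}2^{-k}\e^{(1-\gamma)a_k},$$
and the conditions on $\kappa$ and $\La_1$ hold with $\omega=1$. The proof of Lemma \ref{L:W} gives $W\in L^2$. As $\kappa(2)<0$, the additive martingale is bounded in $L^2$, so $\E\mu(T)=1$.

The spine $Y$ is a Brownian motion with drift, plus jumps $a_k$ at rate $2^{-k}$. Let $\mathrm w$ be its potential density. By \cite[Proposition 4.2]{BRR}, $\E L(\e^{-y},T)=\e^y\mathrm w(y)$. The function $\e^{-y}\mathrm w(y)$ is the potential density of a killed process, and is bounded and integrable. So $\mathrm w*\mathrm w$ is bounded on $(-\infty,0]$.

Let $\mathrm w_k\le\mathrm w$ be the potential density of $Y$ killed at its first jump of index at least $k$. It depends only on $a_1,\dots,a_{k-1}$ and vanishes at infinity. We can thus choose $a_k$ inductively so that $\mathrm w_k(a_k)\le2^{-k}$. Splitting at that jump gives
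$$\mathrm w(a_k)=\mathrm w_k(a_k)+\sum_{j\ge k}2^{-j}(\mathrm w_k*\mathrm w)(a_k-a_j)\le C2^{-k}.$$
With $x_k=\e^{-a_k}$, this says that $\E L(x_k,T)\le C\lambda_k$.

Consider the children of index $k$ that the ancestor begets before time $1$. Given $\xi$, their total local time at $x_k$ is a compound Poisson variable with mean $\lambda_k\int_0^1v(-\xi_t)\dd t$ and variance $O(\lambda_k)$. Divided by $\lambda_k$, it converges in probability to a positive limit. By compactness of $T$, the segments of these children lie within distance $o(1)$ of the ancestral segment. So any a.s.\ subsequential limit of $L(x_k,\cdot)/\E L(x_k,T)$ charges the ancestral segment. The measure $\mu$ does not, since the limit of every infinite ray lies at positive distance from that segment.
\end{proof}

\section*{Index of main notation}
\begin{tabular}{p{0.22\textwidth}p{0.7\textwidth}}
$V_u$, $\bar V_u$ & Position of $u$ at birth; supremum of its ancestral path\\
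$\tau_i$, $X_i$, $H_i$ & Birth time, displacement and maximal displacement of a child\\
$W$ & $\sum_i\e^{-\omega X_i}$\\
$c$, $d$, $\eta$ & Constants of Assumption \ref{A}; $\eta=\gamma_0-\omega$\\
$Y$, $S$, $h$ & Spine, its embedded walk, and the renewal function\\
$\U_A$, $B_r$, $\mathcal C_r$ & Individuals above the barrier; those with $\bar V_u\le r$; exit line\\
$\pi_u$, $M$ & Weights of the truncated martingale; its limit\\
$Z$, $\hat Z$ & A score and its compensator
\end{tabular}

\end{document}
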